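\documentclass[]{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\title{On Kersting's criteria for multivariate near-critical stochastic processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kersting's recurrence and transience criteria for
$\mathbb R^d_+$-valued solutions of $X_{n+1}=MX_n+g(X_n)+\xi_{n+1}$, where $M$
is primitive with Perron-Frobenius eigenvalue 1. Assumptions and conclusions
are the original ones. Both criteria follow from one estimate for a homogeneous
Lyapunov function, whose degree is positive in the recurrent case and negative
in the transient case.
\end{abstract}

\section{Introduction and main results}

Whether a multitype population close to criticality can grow beyond all bounds
depends on the balance between a small drift and the random fluctuations.
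Kersting \cite{ke3} found general criteria for this question, and the purpose of
this note is to simplify their proof. The model is a process $(X_n)_{n\ge0}$ of
column vectors in $\mathbb R^d_+$, $d\ge1$, which is adapted to a filtration
$(\mathcal F_n)_{n\ge0}$ and satisfies
\begin{align}
X_{n+1}=MX_n+g(X_n)+\xi_{n+1}\ ,\quad n\in\mathbb N_0\ . \label{model}
\end{align}
The three terms on the right are subject to the following standing assumptions.

The non-negative matrix $M$ is primitive, and its Perron-Frobenius eigenvalue
equals 1. We fix a row vector $\ell$ and a column vector $r$, both with strictly
positive entries, such that
\[ \ell M=\ell\ ,\quad Mr=r\ ,\quad \ell r=1\ . \]
The drift $g:\mathbb R^d_+\to\mathbb R^d_+$ is measurable. For the noise there
is a measurable $\sigma:\mathbb R^d_+\to\mathbb R_+$ with
\begin{align}
\mathbf E[\ell\xi_{n+1}\mid\mathcal F_n]=0\ ,\quad
\mathbf E[(\ell\xi_{n+1})^2\mid\mathcal F_n]=\sigma^2(X_n)\ \text{ a.s.}
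\label{variance}
\end{align}
Drift and noise are small in the sense that, for some norm on $\mathbb R^d$,
\begin{align}
\|g(x)\|=o(\|x\|)\ ,\quad \sigma(x)=o(\|x\|)\quad\text{as }\|x\|\to\infty\ .
\label{small}
\end{align}

For $d=1$ it goes back to Lamperti \cite{la} and Kersting \cite{ke1} that one
has to compare $xg(x)$ with $\sigma^2(x)/2$. Multivariate models were studied by
Klebaner \cite{kleb}, Gonz\'alez et al.\ \cite{go} and Adam \cite{ad}. Adam
treats functions $\ell g$ and $\sigma^2$ of power type and observes the process
over blocks of several steps. The criteria of \cite{ke3}, discussed with
examples in \cite{ke2}, need no such regularity. They compare drift and variance
only near the ray through $r$, the deviation from this ray being measured by
\[ \check x:=x-(\ell x)r\ . \]
Both criteria use the moment assumption
\begin{align}
\exists\,\delta>0,\ c<\infty\ :\
\mathbf E[\|\xi_{n+1}\|^p\mid\mathcal F_n]\le c\,\sigma^p(X_n)
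\text{ a.s.\ for all } n\ ,\quad p:=2+\delta\ . \tag{A1}\label{A1}
\end{align}

\paragraph{Theorem 1 (Kersting).} {\em Suppose \eqref{A1}, and let
$\varepsilon>0$ have the following property: to each $b>0$ there corresponds an
$a>0$ such that all $x\in\mathbb R^d_+$ satisfy
\begin{align}
\|x\|\ge a\ ,\ \|\check x\|^2\le b\,\|x\|\cdot\|g(x)\|\quad\Rightarrow\quad
\ell x\cdot\ell g(x)\le\frac{1-\varepsilon}2\,\sigma^2(x)\ . \label{rec}
\end{align}
Then $\mathbf P(\|X_n\|\to\infty)=0$.}

\bigskip\noindent
The criterion for transience involves two more assumptions. The first excludes
convergence to a distant finite limit, and the second sharpens \eqref{small}:
\begin{align}
&\exists\,u>0\ :\ \mathbf P\big(X_n\to X_\infty\text{ with }
u\le\|X_\infty\|<\infty\big)=0\ , \tag{A2}\label{A2}\\
&\exists\,\kappa>1/\delta\ :\ \sigma(x)=O(\|x\|\log^{-\kappa}\|x\|)
\text{ as }\|x\|\to\infty\ . \tag{A3}\label{A3}
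\end{align}

\paragraph{Theorem 2 (Kersting).} {\em Suppose \eqref{A1}, \eqref{A2} and
\eqref{A3}, and let $\varepsilon>0$ have the following property: to each $b>0$
there corresponds an $a>0$ such that all $x\in\mathbb R^d_+$ satisfy
\begin{align}
\|x\|\ge a\ ,\ \|\check x\|\le b\,\sigma(x)\quad\Rightarrow\quad
\ell x\cdot\ell g(x)\ge\frac{1+\varepsilon}2\,\sigma^2(x)\ . \label{trans}
\end{align}
Then, for some constant $0\le v<\infty$,
\[ \mathbf P\big(\limsup_n\|X_n\|\le v\text{ or }\|X_n\|\to\infty\big)=1\ . \]
If moreover $\sup_n\mathbf P(\|X_n\|>c)>0$ for all $c>0$, then
\[ \mathbf P(\|X_n\|\to\infty)>0\quad\text{and}\quad
\mathbf P\Big(\frac{X_n}{\|X_n\|}\to\frac r{\|r\|}\ \Big|\
\|X_n\|\to\infty\Big)=1\ . \]}

We prove both theorems by means of the function
\[ V(x)=(\ell x)^\alpha\exp\Big(\theta\,\frac{\|\check x\|^2}{(\ell x)^2}\Big)\ , \]
with a small $\theta>0$, taking $\alpha=\varepsilon/2$ for Theorem 1 and
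$\alpha=-\varepsilon/2$ for Theorem 2.

\paragraph{Remarks.} The argument relates to earlier ones as follows.

1. The proof in \cite{ke3} (we refer to the arXiv version) makes two separate
drift computations, for corrected versions of $\log\ell x$ and of
$(\log\ell x)^{-\beta}$. Each rests on an inequality from \cite{ke1}, and the
second is carried out for $p\le3$. To bring \eqref{A2} to bear, the limits of
$d+2$ supermartingales are then compared. Here there is one Taylor expansion,
valid for both theorems and all $p>2$. It contains no logarithms, and since $V$
is homogeneous it is an expansion of one fixed function of the relative
increment. All assertions of Theorem 2 are then read off from a single
supermartingale.

2. From \cite{ke3} we take the contracting norm and the idea of a correction by
$\|\check x\|^2/(\ell x)^2$. Also from there come the scale $\log^{-\beta}$ with
$0<\beta<\kappa\delta-1$, and the use of the series
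$\sum_n\sigma^p(X_n)/(\ell X_n)^p$ for the limiting direction. For $d=1$ the
multiplicative form \eqref{mult} of the model appears in \cite{ke2}, Remark 1.

3. The other devices are familiar as well. These are power Lyapunov functions
with an angular factor (see \cite{mpw}), the separate treatment of large
downward jumps (see \cite{ke1,dkw}), the passage to a concave function of a
Lyapunov function (as in \cite{jr}), and the summation of the decrements of a
supermartingale (as in \cite{rs}). What we add is the choice of $V$ and the
resulting common estimate, Lemma 2. \qed

\bigskip\noindent
This estimate is derived in section 2, and the theorems follow in sections 3
and 4. We use two textbook results. Non-negative supermartingales converge a.s.\
to a finite limit, and by the Perron-Frobenius theorem $(M-r\ell)^k\to0$ at a
geometric rate (see \cite{se}, Chapter 1).

Throughout, $I(A)$ is the indicator of $A$, and relations between random
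variables hold almost surely. The letter $c$ stands for finite constants, not
necessarily the same at each occurrence. They never depend on $n$, on $b$, or on
the cut-off $w$ of section 4.

\section{A common estimate}

The assumptions of the theorems persist if we decrease $\varepsilon$ or change
the norm. So let $\varepsilon<1$ and, starting from any norm $|\ |$, put
\[ \|x\|:=\sum_{k\ge0}|(M-r\ell)^kx|\ . \]
By equivalence of norms, $\|(M-r\ell)x\|=\|x\|-|x|\le\rho\|x\|$ for some
$0<\rho<1$. In particular
\begin{align}
\|Mx\|\le\rho\|x\|\quad\text{if }\ell x=0\ . \label{contraction}
\end{align}
On $\mathbb R^d_+$ every norm lies between two positive multiples of $\ell x$.

We split $X_n=S_nY_n$ into size and direction,
\[ S_n:=\ell X_n\ ,\quad Y_n:=X_n/S_n\ ,\quad\text{and put}\quad
U_n:=\|Y_n-r\|\ , \]
with $Y_n:=r$ if $X_n=0$. The $Y_n$ lie in the simplex
$\{y\in\mathbb R^d_+:\ell y=1\}$, so that $\|Y_n\|$ and $U_n$ are bounded by a
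constant. On the event $S_n>0$ we have $U_n=\|\check X_n\|/S_n$, and there we
define
\[ Z_{n+1}:=\frac{g(X_n)+\xi_{n+1}}{S_n}\ ,\quad
\gamma_n:=\frac{\ell g(X_n)}{S_n}\ ,\quad\tau_n:=\frac{\sigma(X_n)}{S_n}\ . \]
Equation \eqref{model} becomes
\begin{align}
S_{n+1}=(1+\ell Z_{n+1})S_n\ ,\quad(1+\ell Z_{n+1})Y_{n+1}=MY_n+Z_{n+1}\ .
\label{mult}
\end{align}

\paragraph{Lemma 1.} {\em There is a constant $K>0$ such that on the event
$S_n>0$}
\[ U_{n+1}^2\le\rho\,U_n^2+K\min(\|Z_{n+1}\|^2,1)\ . \]

\begin{proof}
By \eqref{mult}, $Y_{n+1}-r=M(Y_n-r)+Z_{n+1}-(\ell Z_{n+1})Y_{n+1}$. As
$\ell(Y_n-r)=0$ and $Y_{n+1}$ is bounded, \eqref{contraction} gives
$U_{n+1}\le\rho U_n+c\|Z_{n+1}\|$. By convexity of the square,
$U_{n+1}^2\le\rho U_n^2+c^2\|Z_{n+1}\|^2/(1-\rho)$. This settles the case
$\|Z_{n+1}\|\le1$. In the other case it suffices that $U_{n+1}$ is bounded.
\end{proof}

From now on we assume either the hypotheses of Theorem 1, with
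$\alpha:=\varepsilon/2$, or those of Theorem 2, with $\alpha:=-\varepsilon/2$.
We write $o(1)$ for a term whose modulus is at most $h(S_n)$, where the function
$h$ is deterministic, does not depend on $n$, and vanishes at infinity. For
example, $\gamma_n=o(1)$ and $\tau_n=o(1)$ by \eqref{small}.

Conditions \eqref{rec} and \eqref{trans} both lead to the inequality
\begin{align}
\alpha\gamma_n-\Big(\frac\alpha2-\alpha^2\Big)\tau_n^2\le o(1)\,U_n^2\ .
\label{hyp}
\end{align}
Indeed, fix $b$ and let $\|X_n\|\ge a$. If $X_n$ satisfies the premise of the
respective condition, then its conclusion says precisely that the left-hand side
of \eqref{hyp} is at most 0. If not, then the left-hand side is at most
$\gamma_n\le cU_n^2/b$ in the case of Theorem 1, and at most
$\tau_n^2\le U_n^2/b^2$ in the case of Theorem 2. Since $b$ is arbitrary,
\eqref{hyp} follows.

Let $q:=\min(p,3)$. From \eqref{variance}, \eqref{A1}, Jensen's inequality and
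$\|g(x)\|\le c\,\ell g(x)$ we get, with a constant $K'>0$,
\begin{equation}
\begin{gathered}
\mathbf E[\ell Z_{n+1}\mid\mathcal F_n]=\gamma_n\ ,\quad
\mathbf E[(\ell Z_{n+1})^2\mid\mathcal F_n]=\gamma_n^2+\tau_n^2\ ,\\
\mathbf E[\|Z_{n+1}\|^k\mid\mathcal F_n]\le K'(\gamma_n^k+\tau_n^k)
\quad\text{for }k=2,q\ .
\end{gathered}
\label{moments}
\end{equation}
We fix $\theta:=\alpha^2/(4KK')$ and set
\[ V_n:=S_n^\alpha\,e^{\theta U_n^2}\ ,\quad
R_{n+1}:=\max\big(1+\ell Z_{n+1},\tfrac12\big)^\alpha\,
e^{\theta(U_{n+1}^2-U_n^2)}\ , \]
the latter on the event $S_n>0$, and with $0^\alpha:=\infty$ for $\alpha<0$. By
\eqref{mult} we have $R_{n+1}=V_{n+1}/V_n$ unless $\ell Z_{n+1}<-1/2$.

\paragraph{Lemma 2.} {\em There are constants $\mu,s>0$ such that}
\[ S_n\ge s\quad\Rightarrow\quad
\mathbf E[R_{n+1}\mid\mathcal F_n]\le1-\mu(\tau_n^2+U_n^2)\ . \]

\begin{proof}
By Lemma 1, $R_{n+1}\le e^{-\theta(1-\rho)U_n^2}F(Z_{n+1})$, where
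\[ F(z):=\max\big(1+\ell z,\tfrac12\big)^\alpha\,
e^{\theta K\min(\|z\|^2,1)}\ . \]
For all $z\in\mathbb R^d$,
\[ F(z)\le1+\alpha\,\ell z+\frac{\alpha^2-\alpha}2(\ell z)^2
+\theta K\|z\|^2+c\|z\|^q\ . \]
In a neighbourhood of 0 this follows from the Taylor expansions of
$(1+t)^\alpha$ and $e^t$, because $q\le3$. Outside this neighbourhood it holds
for large $c$, because there $F(z)$ and the first four terms on the right are
$O(\|z\|^2)$, and $q>2$.

Now take conditional expectations and use \eqref{moments}. Since $\gamma_n^2$
and $\gamma_n^q$ are $o(1)\gamma_n$, and $\tau_n^q=o(1)\tau_n^2$, we obtain for
large $S_n$
\begin{align*}
\mathbf E[F(Z_{n+1})\mid\mathcal F_n]
&\le1+(1+o(1))\,\alpha\gamma_n
+\Big(\frac{\alpha^2-\alpha}2+\frac{\alpha^2}4+o(1)\Big)\tau_n^2\\
&\le1-\Big(\frac{\alpha^2}4+o(1)\Big)\tau_n^2+o(1)\,U_n^2\ .
\end{align*}
The second line uses \eqref{hyp}, multiplied by the positive factor $1+o(1)$.
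Let $0<2\mu<\min(\alpha^2/4,\theta(1-\rho))$. By $1+t\le e^t$ we have for large
$S_n$
\[ \mathbf E[R_{n+1}\mid\mathcal F_n]\le e^{-2\mu(\tau_n^2+U_n^2)}\ . \]
For large $S_n$ also $\tau_n\le1$, and $U_n$ is bounded. So for small $\mu$ the
claim follows from $e^{-2t}\le1-t$, $0\le t\le1/2$.
\end{proof}

\section{Proof of Theorem 1}

Here $\alpha>0$, so that $R_{k+1}\ge V_{k+1}/V_k$ whenever $S_k>0$. By Lemma 2
the strictly positive variables
\[ \Pi_n:=\prod_{k<n:\ S_k\ge s}R_{k+1}\ ,\quad n\in\mathbb N_0\ , \]
form a supermartingale with $\Pi_0=1$. Hence they have a.s.\ a finite limit. On
a path with $S_n\to\infty$, however, there is an $N$ with $S_k\ge s$ for all
$k\ge N$, and for $n\ge N$
\[ \Pi_n\ge\Pi_N\,\frac{V_n}{V_N}\ge\frac{\Pi_N}{V_N}\,S_n^\alpha\to\infty\ . \]
Such paths therefore form a null set. \qed

\section{Proof of Theorem 2}

Now $\alpha<0$. Since $U_n$ is bounded, there is a constant $\lambda$ with
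\begin{align}
S_n^\alpha\le V_n\le\lambda S_n^\alpha\ . \label{compare}
\end{align}
A large downward jump of $S_n$ makes $V_{n+1}$ exceed $R_{n+1}V_n$. We limit its
effect by a bounded concave transformation. Fix $0<\beta<\kappa\delta-1$, and
for $0<w\le e^{-\beta-1}$ let
\[ \varphi(t):=|\log\min(t,w)|^{-\beta}\ ,\quad0<t\le\infty\ ,
\qquad\varphi(0):=0\ . \]
On $(0,w)$ the derivative $\varphi'(t)=\beta\,t^{-1}|\log t|^{-\beta-1}$ is
positive and decreasing. Thus $\varphi$ is continuous and concave, strictly
increasing on $[0,w]$, and equal to $\varphi(w)\le1$ on $[w,\infty]$.

\paragraph{Lemma 3.} {\em For every sufficiently small $w$ and all $n$,
\[ \mathbf E[\varphi(V_{n+1})\mid\mathcal F_n]\le\varphi(V_n)-D_n\ , \]
where $D_n:=\tau_n^p+U_n^2/S_n$ if $V_n<w$, and $D_n:=0$ otherwise.}

\begin{proof}
If $V_n\ge w$, then $\varphi(V_n)$ is the maximum of $\varphi$ and the claim is
clear. Let $V_n<w$. By \eqref{compare} we have $S_n>w^{1/\alpha}$, which exceeds
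$s$ for small $w$, and $|\log V_n|\le\log S_n$. As $\ell g\ge0$, we have
$V_{n+1}=R_{n+1}V_n$ unless $\ell\xi_{n+1}<-S_n/2$. Using $0\le\varphi\le1$ and
then concavity,
\begin{align*}
\varphi(V_{n+1})&\le\varphi(R_{n+1}V_n)+I(\ell\xi_{n+1}<-S_n/2)\\
&\le\varphi(V_n)+V_n\varphi'(V_n)(R_{n+1}-1)+I(\ell\xi_{n+1}<-S_n/2)\ .
\end{align*}
Lemma 2, \eqref{A1} and Markov's inequality yield
\[ \mathbf E[\varphi(V_{n+1})\mid\mathcal F_n]\le\varphi(V_n)
-\mu\beta\,\frac{\tau_n^2+U_n^2}{(\log S_n)^{\beta+1}}+c\,\tau_n^p\ . \]
By \eqref{A3} and $\kappa\delta>\beta+1$, both $(c+1)\tau_n^\delta$ and $1/S_n$
are at most $\mu\beta(\log S_n)^{-\beta-1}$ once $S_n$ is large. A small $w$
ensures this, and the lemma follows.
\end{proof}

Fix $w$ as in Lemma 3 and so small that $w^{1/\alpha}\|r\|\ge u$, with $u$ from
\eqref{A2}. The bounded supermartingale $\varphi(V_n)$ converges a.s., and hence
\[ W:=\lim_n\min(V_n,w)\in[0,w] \]
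exists a.s. Taking expectations in Lemma 3 and summing over $n$ gives
\begin{align}
\mathbf E\Big[\sum_{n\ge0}D_n\Big]\le1\ . \label{sum}
\end{align}

We begin with the dichotomy. On the event $0<W<w$ we have $V_n\to W$, so $S_n$
is bounded by \eqref{compare}, and \eqref{sum} forces $U_n\to0$. Consequently
$Y_n\to r$ and $S_n^\alpha\to W$, that is, $X_n\to W^{1/\alpha}r$. This limit
has norm at least $u$, so the event is null by \eqref{A2}. Thus a.s.\ $W=0$ or
$W=w$. By \eqref{compare}, $W=0$ is equivalent to $S_n\to\infty$, while $W=w$
implies $\limsup_nS_n\le(w/\lambda)^{1/\alpha}$. This is the first assertion.

Under the additional assumption of the theorem, \eqref{compare} provides an $N$
with $\mathbf P(V_N<w)>0$. Then
\[ \mathbf E[\varphi(W)]\le\mathbf E[\varphi(V_N)]<\varphi(w)\ , \]
and therefore $\mathbf P(S_n\to\infty)=\mathbf P(W=0)=\mathbf P(W<w)>0$.

It remains to identify the direction. By \eqref{A1} and \eqref{sum},
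\[ \mathbf E\Big[\sum_{n:\ V_n<w}\frac{\|\xi_{n+1}\|^p}{S_n^p}\Big]
\le c\,\mathbf E\Big[\sum_{n\ge0}D_n\Big]<\infty\ . \]
On the event $S_n\to\infty$ we have $V_n<w$ eventually. Hence there a.s.\
$\xi_{n+1}/S_n\to0$ and, by \eqref{small}, $Z_{n+1}\to0$. Lemma 1 now gives
$\limsup_nU_n^2\le\rho\limsup_nU_n^2$. As $U_n$ is bounded and $\rho<1$, it
follows that $Y_n\to r$. Thus $X_n/\|X_n\|=Y_n/\|Y_n\|\to r/\|r\|$ for any
choice of the norm. \qed

\end{document}
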